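\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ii}{\mathrm i}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Subsonic Tollmien-Schlichting waves]
{A short construction of subsonic Tollmien-Schlichting waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tollmien-Schlichting (T-S) waves are the unstable modes that viscosity creates in a
boundary layer. Masmoudi, Wang, Wu and Zhang \cite{MWWZ} proved, by several nested
iterations, that the linearized compressible Navier-Stokes system has temporal and
spatial T-S waves at every Mach number $m<1$. We give a short, self-contained proof
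of their theorem. Written in terms of the vorticity and the effective viscous flux,
the problem is a system of four first order equations. One contraction produces its
decaying solutions outside the viscous sublayer, and inside the sublayer the system
is a regular perturbation of one that is solved by the Airy function. The proof uses
two derivatives of the profile, puts no sign condition on the imaginary part of the
wave speed, and gives a two-term expansion of the wave speed.
\end{abstract}

\maketitle

\section{Introduction}

We study an isentropic compressible fluid of small viscosity $\nu$ above a flat wall.
The basic state has density $1$ and velocity $(U_s(Y),0)$, where $Y=y/\sqrt\nu$. The
main example of $U_s$ is the Blasius profile. Small perturbations $\varrho$ and
$U=(U_1,U_2)$ of this state obey the linearized compressible Navier-Stokes system
\begin{equation}\label{eq:LCNS}
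\left\{
\begin{aligned}
&(\partial_t+U_s\partial_x)\varrho+\nabla\cdot U=0,\\
&(\partial_t+U_s\partial_x)U+m^{-2}\nabla\varrho
 +\big(\nu^{-\frac12}U_2\partial_YU_s+\varrho\,\partial_Y^2U_s,\,0\big)\\
&\hspace{4cm}=\nu\Delta U+\lambda\nu\nabla(\nabla\cdot U),\\
&U|_{y=0}=\lim_{y\to+\infty}U=0.
\end{aligned}
\right.
\end{equation}
The Mach number $m>0$ and the second viscosity coefficient $\lambda\in\mathbb R$ are
fixed. The normal mode
\begin{equation}\label{eq:mode}
(\varrho,U_1,U_2)(t,x,y)=(\rho,u,v)(Y)\,e^{\ii\alpha\nu^{-1/2}(x-ct)}+\mathrm{c.c.}
\end{equation}
solves \eqref{eq:LCNS} provided that, with $D=\ii\alpha u+\partial_Yv$,
\begin{equation}\label{eq:Y}
\left\{
\begin{aligned}
&\ii\alpha(U_s-c)\rho+D=0,\\
&\sqrt\nu(\partial_Y^2-\alpha^2)u+\ii\alpha\lambda\sqrt\nu D-\ii\alpha(U_s-c)u\\
&\hspace{2cm}-(\ii\alpha m^{-2}+\sqrt\nu\,\partial_Y^2U_s)\rho-v\,\partial_YU_s=0,\\
&\sqrt\nu(\partial_Y^2-\alpha^2)v+\lambda\sqrt\nu\,\partial_YD
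 -\ii\alpha(U_s-c)v-m^{-2}\partial_Y\rho=0,
\end{aligned}
\right.
\end{equation}
and
\begin{equation}\label{eq:BC}
u(0)=v(0)=0,\qquad \lim_{Y\to\infty}(u,v)(Y)=0.
\end{equation}
We mark real and imaginary parts by the subscripts $r$ and $i$. Two kinds of growing
modes, both called Tollmien-Schlichting (T-S) waves, are of special interest.
\begin{itemize}
\item[(1)] {\bf Temporal mode}: $\alpha>0$ and $c_i>0$. It grows in $t$.
\item[(2)] {\bf Spatial mode}: $\alpha c\in\mathbb R$ and $\alpha_i<0$. It grows in $x$.
\end{itemize}

The formal theory of these waves is classical. See \cite{Lin,DR} for incompressible
fluids, \cite{LL} for compressible fluids, and \cite{S79,S89} for the triple-deck
description of the range $\alpha\sim\nu^{1/8}$. Grenier, Guo and Nguyen \cite{GGN}
made the incompressible theory rigorous by inverting the Rayleigh and Airy operators
in alternation. Bian and Grenier \cite{BG} simplified and sharpened that analysis for
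concave analytic profiles. Modified Rayleigh-Airy iterations have since reached the
neutral curve, for boundary layers \cite{CWZ} and for Poiseuille flow \cite{LWZ}.

For compressible fluids, Yang and Zhang \cite{YZ} obtained temporal modes when
$m<1/\sqrt3$, for a class of profiles that does not contain the Blasius profile; see
\cite{AYZ} for channel flows. Masmoudi, Wang, Wu and Zhang \cite{MWWZ} then obtained
temporal and spatial modes for all $m<1$ and general profiles. They alternate between
a quasi-incompressible and a quasi-compressible system. The first system is solved by
an Airy-Airy-Rayleigh iteration, whose steps rest on further iterations, a modified
Langer transform and pointwise bounds for a Green function. Our purpose is to prove
their theorem without these tools.

We assume that $U_s\in C^2([0,\infty))$ and that, for some $\eta_0>0$,
\begin{equation}\label{eq:SA}
\begin{aligned}
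&U_s(0)=0,\qquad \sigma:=U_s'(0)>0,\qquad U_s(Y)>0\ \text{ for }Y>0,\\
&\sup_{Y\ge0}e^{\eta_0Y}|\partial_Y^j(U_s-1)|<\infty,\qquad j=0,1,2.
\end{aligned}
\end{equation}
We put
\[
\kappa_1=\sigma^{-1}(1-m^2)^{-\frac12},\qquad
\kappa_2=\sigma\kappa_1^{-\frac12}=\sigma^{\frac32}(1-m^2)^{\frac14}.
\]

\begin{theorem}\label{thm:main}
Let $0<m<1$ and $0<\gamma\le\frac14$, and assume \eqref{eq:SA}. Let $A_0$ be large
enough in terms of $\sigma,m,\gamma$, and let $B_0>A_0$ be arbitrary. Then there is
$\nu_0>0$ such that the following holds for $0<\nu\le\nu_0$. For every $\alpha$ in
\[
\mathbb G=\big\{\alpha\in\mathbb C:\ \alpha_r=A\nu^{\frac18},\ A\in(A_0,B_0),\
|\alpha_i|\le\gamma\alpha_r\big\}
\]
there is $c=c(\alpha)$ for which \eqref{eq:Y}--\eqref{eq:BC} has a nontrivial solution
$(\rho,u,v)\in W^{1,\infty}\times W^{2,\infty}\times W^{2,\infty}$, so that
\eqref{eq:mode} solves \eqref{eq:LCNS}. The function $c(\alpha)$ is continuous and
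\begin{equation}\label{eq:expansion}
c(\alpha)=\kappa_1\alpha+\kappa_2e^{\frac{\ii\pi}4}\frac{\nu^{1/4}}{\alpha}
+\cO(A^{-3}\nu^{\frac18}).
\end{equation}
In particular,
\begin{equation}\label{eq:crci}
c_r=\kappa_1\alpha_r+\cO(A^{-2}|\alpha|),\qquad
0<c_i-\kappa_1\alpha_i\sim A^{-1}\nu^{\frac18}.
\end{equation}
For each $\alpha_r=A\nu^{\frac18}$ with $A\in(A_0,B_0)$, both kinds of T-S wave occur:
\begin{itemize}
\item there is $\alpha^0=\alpha_r+\ii\alpha_i^0\in\mathbb G$ with
\begin{equation}\label{eq:spatial}
\alpha^0c(\alpha^0)\in\mathbb R,\qquad 0<-\alpha_i^0\sim A^{-1}\nu^{\frac18};
\end{equation}
\item at the real wave number $\alpha_r$,
\begin{equation}\label{eq:temporal}
0<c_i(\alpha_r)\sim A^{-1}\nu^{\frac18}.
\end{equation}
\end{itemize}
The constants in $\cO$ and $\sim$ depend only on $\sigma$ and $m$.
\end{theorem}

Some comments on the statement follow.
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.1]{MWWZ}, which assumes in
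addition that $U_s<1$ and that the decay in \eqref{eq:SA} holds for $j\le4$. There the
remainder in the formula for $c_r$ is written $o(\alpha)$, with $A\gg1$. By
\eqref{eq:expansion} its exact order is $A^{-2}|\alpha|$, in agreement with
\cite[Section 9]{MWWZ}. Since $A\in(A_0,B_0)$, the quantities in \eqref{eq:spatial} and
\eqref{eq:temporal} are of order $\nu^{1/8}$.

\item The aperture $\gamma$ need not shrink as $A$ grows. Thus $\mathbb G$ contains
wave numbers with $c_i\le0$, and the proof treats them like all others.

\item The method is limited to bounded $A$, as is the theorem. It does not reach the
upper neutral branch, and we prove none of the estimates for non-homogeneous problems
that are obtained along the way in \cite{MWWZ}.
\end{enumerate}

\section{Sketch of the proof}

In the range of Theorem \ref{thm:main}, the wave number, the wave speed and the
thickness of the viscous sublayer all have the same size. We therefore set
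\begin{equation}\label{eq:scale}
\delta=\nu^{\frac18},\quad \alpha=\delta a,\quad c=\delta b,\quad Y=\delta Z,\quad
V(Z)=\delta^{-1}U_s(\delta Z)-b.
\end{equation}
From now on a prime on a function of $Z$ means $\partial_Z$.

In section 3 we write \eqref{eq:Y}, without dropping any term, as four first order
equations in $Z$. First order formulations go back to Lees and Lin \cite{LL}. Ours
uses the vorticity and the effective viscous flux, which is familiar from the
existence theory of compressible flows \cite{H}. The coefficients converge locally
uniformly as $\delta\to0$. The critical layer, where $V$ may vanish, lies in a fixed
interval $[0,R]$. Hence continuous dependence for linear ODEs is enough to cross it,
and the singular Rayleigh equation never has to be solved there.

In section 4 we treat $Z\ge R$, where $V$ is large. An explicit change of unknowns
separates an inviscid pair from a viscous pair. The inviscid pair is a viscous and
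compressible version of the pair behind the Riccati transformation of Miles \cite{M},
which is also used in \cite{BG}. After one integration all couplings are
$\cO(R^{-1})$. A single integral equation of Levinson's type \cite{Lev} then gives two
decaying solutions, the slow mode and the fast mode.

In section 5 we let $\delta\to0$. The bounds of section 4 determine the limits of the
two modes in terms of the Airy function, and the no-slip condition becomes the
triple-deck dispersion relation, known formally from \cite{S79,S89}. In section 6,
Rouch\'e's theorem carries its root over to $\delta>0$. Locating eigenvalues through
the limit of a holomorphic determinant is a standard device in Evans function theory;
see for example \cite{PZ}. Beyond basic ODE theory and complex analysis, we quote
only the classical asymptotics of the Airy functions, stated in the appendix.

Throughout sections 3--5 we fix $L>1$ and take $(a,b)$ in the open set
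\[
\mathbb H=\big\{(a,b)\in\mathbb C^2:\ 1<|a|<L,\ |\arg a|<\tfrac\pi{12},\ |b|<L\big\}.
\]
In those sections $\delta$ is small, and constants depend only on $U_s,m,\lambda,L$.
All fractional powers are principal.

\section{The first order system}

Since $|V|\le C\delta^{-1}$, we may define
\[
\mu(Z)=\big(m^{-2}+\ii(1+\lambda)a\delta^6V\big)^{-1}=m^2+\cO(\delta^5).
\]
We consider the following system for $\Phi=(\phi,u,\omega,p)$ on $Z\ge0$:
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\phi'&=u+\delta^2\mu Vp,\\
u'&=\omega+\delta^4a^2\phi,\\
\omega'&=\ii a(Vu-V'\phi+p)+\delta^2\mu V''p,\\
p'&=-\delta^4(a^2V\phi+\ii a\omega).
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $\Phi\not\equiv0$ solve \eqref{eq:sys}, with $\phi(0)=u(0)=0$ and $\Phi\to0$ at
infinity. Then $(\rho,u,v)=(\delta\mu p,\,u,\,-\ii a\delta^2\phi)$, as a function of
$Y=\delta Z$, is a nontrivial solution of \eqref{eq:Y}--\eqref{eq:BC} in
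$W^{1,\infty}\times W^{2,\infty}\times W^{2,\infty}$.
\end{lemma}

\begin{proof}
For fixed $\delta$ the coefficients of \eqref{eq:sys} are bounded, so
$\Phi\in W^{1,\infty}$ and $\rho\in W^{1,\infty}$. The first two equations then give
$\phi,u\in W^{2,\infty}$. The conditions \eqref{eq:BC} are clear. If $(\rho,u,v)$
vanished identically, so would $\phi$ and $p$, and then $\omega$.

Introduce the vorticity and the effective viscous flux
\[
\Omega=\partial_Yu-\ii\alpha v,\qquad G=m^{-2}\rho-(1+\lambda)\sqrt\nu D.
\]
We have $(\partial_Y^2-\alpha^2)u=\partial_Y\Omega+\ii\alpha D$ and
$(\partial_Y^2-\alpha^2)v=\partial_YD-\ii\alpha\Omega$. Hence the last two equations
of \eqref{eq:Y} are equivalent to
\begin{equation}\label{eq:momentum}
\begin{aligned}
\sqrt\nu\,\partial_Y\Omega&=\ii\alpha(U_s-c)u+v\,\partial_YU_s+\ii\alpha G
 +\sqrt\nu\rho\,\partial_Y^2U_s,\\
\partial_YG&=-\ii\alpha(U_s-c)v-\ii\alpha\sqrt\nu\,\Omega.
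\end{aligned}
\end{equation}
Now use $\sqrt\nu=\delta^4$, $U_s-c=\delta V$ and $\partial_Y=\delta^{-1}\partial_Z$.
The first equation of \eqref{eq:sys} gives
\[
D=\ii a\delta(u-\phi')=-\ii a\delta^2V\rho,
\]
which is the first equation of \eqref{eq:Y}. It follows that $G=\rho/\mu=\delta p$.
The second equation of \eqref{eq:sys} gives $\Omega=\delta^{-1}\omega$. With these
values, \eqref{eq:momentum} consists of the third equation of \eqref{eq:sys},
multiplied by $\delta^2$, and the fourth.
\end{proof}

\section{The slow mode and the fast mode}

We use the weights
\[
d(Z)=\min(Z,\delta^{-1}),\qquad E(Z)=e^{-\eta_0\delta Z}.
\]
Let $R$ be large and $\delta\le R^{-1}$, so that $R\le d\le\delta^{-1}$ for $Z\ge R$.
The constants in this section do not depend on $R$. By \eqref{eq:SA} we have
$U_s(Y)\sim\min(Y,1)$, that is, $V+b$ is positive and comparable to $d$. Since
$|b|<L$, for $Z\ge R$ we get
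\begin{equation}\label{eq:V}
|V|\sim d,\qquad |\arg V|\le\tfrac\pi{12},\qquad
\delta|V-V_\infty|+|V'|+\delta^{-1}|V''|\le CE,
\end{equation}
where $V_\infty=\delta^{-1}-b$. Thus $k=(\ii aV)^{1/2}$ has argument in
$[\frac\pi6,\frac\pi3]$ and $|k|\sim d^{1/2}$. For $R$ large, this gives
\begin{equation}\label{eq:k}
|k|\ge1,\qquad \operatorname{Re}k\ge\tfrac12|k|\ge\tfrac14|k|+\eta_0\delta
\qquad(Z\ge R).
\end{equation}

\subsection{Change of unknowns}

For $Z\ge R$ we replace $\Phi$ by $X=(\psi,p,w_+,w_-)$, where
\begin{equation}\label{eq:change}
\psi=\frac\phi V-\frac{\omega}{\ii aV^2},\qquad
\zeta=\frac kV(Vu-V'\phi+p),\qquad w_\pm=\omega\pm\zeta.
\end{equation}
This is invertible: $w_\pm$ determine $\omega$ and $\zeta$, and then
\begin{equation}\label{eq:inverse}
\phi=V\psi+\frac\omega{\ii aV},\qquad u=\frac\zeta k+\frac{V'\phi-p}V.
\end{equation}
Far from the wall, the slow mode will be close to the irrotational wave
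\[
X_\infty=e^{-\beta Z}(1,p_\infty,0,0),\qquad \beta=\delta^2a\theta,\qquad
p_\infty=a(1-\delta b)^2\theta^{-1}.
\]
Here $\theta=(1-\mu_\infty(1-\delta b)^2)^{1/2}$ and
$\mu_\infty=\lim_{Z\to\infty}\mu$. Because $m<1$, we have
$\theta=\sqrt{1-m^2}+\cO(\delta)$, and so
\begin{equation}\label{eq:beta}
0<\operatorname{Re}\beta\le|\beta|\le C\delta^2<\eta_0\delta,\qquad
p_\infty=\sigma\kappa_1a+\cO(\delta).
\end{equation}

\begin{lemma}\label{lem:diag}
On $Z\ge R$, the system \eqref{eq:sys} is equivalent to
\[
X'=(\Lambda+M)X,\qquad \Lambda=\operatorname{diag}(0,0,k,-k),
\]
where the matrix $M$ is continuous in $(Z,a,b)$ and holomorphic in $(a,b)$. Let
$\Gamma=\operatorname{diag}(d^{-2},d^{-2},|k|d^{-1},|k|d^{-1})$ and
$r=(\Lambda+M)X_\infty-X_\infty'$. Then
\[
|\Gamma^{-1}M|\le C,\qquad |\Gamma^{-1}r|\le CE.
\]
\end{lemma}

\begin{proof}
From \eqref{eq:sys} we compute
\begin{align*}
V\phi'-V'\phi-\frac{\omega'}{\ii a}
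 &=-p+\delta^2\mu\Big(V^2-\frac{V''}{\ii a}\Big)p,\\
(Vu-V'\phi+p)'&=(V-\ii a\delta^4)\omega-V''\phi-\delta^2\mu VV'p.
\end{align*}
With $Q=V^{-2}-\delta^2\mu+\delta^2\mu V''/(\ii aV^2)$, it follows that
\begin{align}
\psi'&=-Qp+\frac{2V'}{\ii aV^3}\omega,\qquad\qquad
 p'=-\delta^4a^2V^2\psi,\label{eq:slow}\\
\omega'-k\zeta&=\delta^2\mu V''p,\label{eq:fast1}\\
\zeta'-k\omega&=-\frac{V'}{2V}\zeta
 -k\Big(\frac{\ii a\delta^4}V+\frac{V''}{\ii aV^2}\Big)\omega
 -kV''\psi-k\delta^2\mu V'p.\label{eq:fast2}
\end{align}
The sum and the difference of the left sides of \eqref{eq:fast1} and \eqref{eq:fast2}
are $w_\pm'\mp kw_\pm$, so these equations define $M$. We use \eqref{eq:V}, $|k|\ge1$
and $\delta\le d^{-1}$. Every coefficient in \eqref{eq:slow} is $\cO(d^{-2})$, and
every coefficient on the right of \eqref{eq:fast1}--\eqref{eq:fast2} is
$\cO(|k|d^{-1})$. This is the bound on $M$.

In \eqref{eq:fast1}--\eqref{eq:fast2}, the coefficients of $\psi$ and $p$ are even
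$\cO(|k|d^{-1}E)$, which bounds $r_3$ and $r_4$. Next, let
$Q_\infty=V_\infty^{-2}-\delta^2\mu_\infty=\theta^2V_\infty^{-2}$. Then
$Q_\infty p_\infty=\beta$ and $\beta p_\infty=\delta^4a^2V_\infty^2$, so
\[
r_1=(Q_\infty-Q)p_\infty e^{-\beta Z},\qquad
r_2=\delta^4a^2(V_\infty^2-V^2)e^{-\beta Z}.
\]
Both are $\cO(d^{-2}E)$, by \eqref{eq:V} and its consequences
$|V_\infty^2-V^2|\le C\delta^{-2}E\le C|V_\infty|^2E$ and $|\mu-\mu_\infty|\le CE$.
\end{proof}

\subsection{Construction of the two modes}

\begin{proposition}\label{prop:modes}
There is $R$ such that, for all small $\delta$ and all $(a,b)\in\mathbb H$, the system
\eqref{eq:sys} has two linearly independent solutions $\Phi^s,\Phi^f$ on $[0,\infty)$
that tend to zero at infinity. Their values at each $Z$ are holomorphic in $(a,b)$.
Put $\ell=1$ for $\Phi^s$ and $\ell=0$ for $\Phi^f$. Then $w_-(R)=1-\ell$, and for
$Z\ge R$,
\begin{equation}\label{eq:bound}
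d\,|\psi-\ell e^{-\beta Z}|+d\,|p-\ell p_\infty e^{-\beta Z}|+|w_+|+|w_-|\le CE.
\end{equation}
\end{proposition}

\begin{proof}
A right inverse $T$ of $\partial_Z-\Lambda$ on $[R,\infty)$ is given by
$(Tf)_j=-\int_Z^\infty f_j(\xi)\,\mathrm d\xi$ for $j=1,2$, and
\[
(Tf)_3=-\int_Z^\infty e^{-\int_Z^\xi k}f_3(\xi)\,\mathrm d\xi,\qquad
(Tf)_4=\int_R^Ze^{-\int_\xi^Zk}f_4(\xi)\,\mathrm d\xi.
\]
Suppose that $|\Gamma^{-1}f|\le E$. For $j=1,2$ we have
\begin{equation}\label{eq:T12}
|(Tf)_j|\le\int_Z^\infty(\xi^{-2}+\delta^2)E(\xi)\,\mathrm d\xi
\le\Big(\frac1Z+\frac\delta{\eta_0}\Big)E\le\frac{CE}d.
\end{equation}
For $j=3,4$ we use $d\ge R$, \eqref{eq:k} and $E(\xi)\le E(Z)e^{\eta_0\delta|Z-\xi|}$
to get
\begin{equation}\label{eq:T34}
|(Tf)_j|\le\frac{E}R\int_R^\infty|k(\xi)|
\exp\Big(-\frac14\Big|\int_Z^\xi|k|\Big|\Big)\mathrm d\xi\le\frac{8E}R.
\end{equation}

We work in the Banach space of continuous functions on $[R,\infty)$ with norm
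$\|f\|=\sup|f|/E$. Lemma \ref{lem:diag} and \eqref{eq:T12}--\eqref{eq:T34} give
\[
\|TMf\|\le CR^{-1}\|f\|,\qquad \|Tr\|\le CR^{-1}.
\]
Fix $R$ so large that $CR^{-1}\le\frac12$. The function $H=(0,0,0,e^{-\int_R^Zk})$
solves $H'=\Lambda H$, and $\|H\|\le e^{\eta_0\delta R}\le e^{\eta_0}$ by \eqref{eq:k}.
Hence the equation
\begin{equation}\label{eq:fixed}
\widetilde X=(1-\ell)H+T(M\widetilde X+\ell r)
\end{equation}
has a solution with $\|\widetilde X\|\le C$, given by a Neumann series. Then
$X=\ell X_\infty+\widetilde X$ solves $X'=(\Lambda+M)X$ and has $w_-(R)=1-\ell$.
Applying \eqref{eq:T12} to the first two components of \eqref{eq:fixed} gives the
extra factor $d$ in \eqref{eq:bound}.

We recover $\Phi$ from \eqref{eq:inverse}. For fixed $\delta$ the coefficients there
are bounded, so $\Phi\to0$ at infinity. We extend $\Phi$ to $[0,R]$ as a solution of
the linear system \eqref{eq:sys}, which has no singular point. At each $Z$, the terms
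of the Neumann series are holomorphic in $(a,b)$, and the series converges uniformly
on $\mathbb H$. The extension preserves holomorphy, because the coefficients of
\eqref{eq:sys} are holomorphic in $(a,b)$. Finally, \eqref{eq:beta} and
\eqref{eq:bound} give $e^{\beta Z}\psi\to\ell$ as $Z\to\infty$. Together with
$w_-(R)=1-\ell$, this shows that the two solutions are independent.
\end{proof}

\section{The limit in the sublayer}

Where $u^f(0)\ne0$, we define the holomorphic function
\[
F_\delta(a,b)=u^s(0)\frac{\phi^f(0)}{u^f(0)}-\phi^s(0).
\]
The nonzero solution $\Phi^s-\frac{u^s(0)}{u^f(0)}\Phi^f$ has $u(0)=0$ and
$\phi(0)=-F_\delta$. By Lemma \ref{lem:reduce}, \emph{every zero of $F_\delta$ yields a
nontrivial solution of \eqref{eq:Y}--\eqref{eq:BC}} with the regularity required in
Theorem \ref{thm:main}. To describe the limit of $F_\delta$, we put
\[
\tau=(\ii\sigma a)^{\frac13},\qquad z=-\frac{\tau b}\sigma,\qquad
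J(z)=\int_z^{+\infty}\Ai(\xi)\,\mathrm d\xi.
\]

\begin{proposition}\label{prop:limit}
Let $K\subset\mathbb H$ be a compact set on which $J(z)\ne0$. Then $u^f(0)\ne0$ on $K$
for small $\delta$, and as $\delta\to0$,
\[
F_\delta\longrightarrow F_0:=\frac{\sigma\Ai'(z)}{\tau J(z)}-\kappa_1a
\qquad\text{uniformly on }K.
\]
\end{proposition}

\begin{proof}
Let $\delta_n\to0$ and $(a_n,b_n)\to(a,b)$ in $K$. Since $K$ is compact and $F_0$ is
continuous, it suffices to find a subsequence along which $u^f(0)$ has a nonzero limit
and $F_{\delta_n}(a_n,b_n)\to F_0(a,b)$.

\smallskip\noindent{\bf Step 1. Passing to the limit.}
By \eqref{eq:inverse} and \eqref{eq:bound}, the vectors $\Phi^s(R)$ and $\Phi^f(R)$ are
bounded. We pass to a subsequence along which they converge. Locally uniformly on
$[0,\infty)$ we have $V\to\sigma Z-b$, $V'\to\sigma$ and $V''\to0$. By continuous
dependence on data and coefficients, each mode converges locally uniformly on
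$[0,\infty)$ to a solution of
\begin{equation}\label{eq:deck}
\phi'=u,\qquad u'=\omega,\qquad
\omega'=\ii a\big((\sigma Z-b)u-\sigma\phi+p\big),\qquad p'=0.
\end{equation}
For this solution, define $\psi,\zeta,w_\pm$ by \eqref{eq:change} with $V=\sigma Z-b$.
We take the limit in \eqref{eq:bound} at each fixed $Z\ge R$ and use \eqref{eq:beta}.
This gives
\begin{equation}\label{eq:limbound}
Z|\psi-\ell|+Z|p-\ell\sigma\kappa_1a|+|\omega|\le C,\qquad w_-(R)=1-\ell.
\end{equation}

\smallskip\noindent{\bf Step 2. Identifying the limit.}
Since $p$ is constant, $p=\ell\sigma\kappa_1a$. Differentiating the third equation of
\eqref{eq:deck}, we find
\[
\omega''=\ii a(\sigma Z-b)\omega=\tau^2(z+\tau Z)\omega.
\]
So $\omega$ is a combination of $\Ai(z+\tau Z)$ and $\Bi(z+\tau Z)$. As
$0<\arg\tau<\frac\pi3$, the second function is unbounded, by \eqref{eq:Bi}. Hence there
are constants $h$ and $u_\infty$ such that
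\[
\omega=h\tau\Ai(z+\tau Z),\qquad u=u_\infty-hJ(z+\tau Z).
\]
For the fast mode $h\ne0$. Otherwise $\omega$ and $\zeta=\omega'/k$ would vanish,
contradicting $w_-(R)=1$. As $Z\to\infty$ we have $u\to u_\infty$, hence
$\phi/Z\to u_\infty$ and $\psi\to u_\infty/\sigma$. By \eqref{eq:limbound},
$u_\infty=\ell\sigma$. We now evaluate $u$ and the third equation of \eqref{eq:deck} at
$Z=0$, using $\tau^3=\ii\sigma a$:
\[
u(0)=\ell\sigma-hJ(z),\qquad
\phi(0)+\frac b\sigma u(0)=\ell\kappa_1a-\frac h\tau\Ai'(z).
\]

Write $h^s,h^f$ for the two values of $h$. Then $u^f(0)\to-h^fJ(z)\ne0$. The formula
for $F_\delta$ is unchanged if $\phi$ is replaced by $\phi+\frac b\sigma u$ in both
modes. Therefore
\[
F_{\delta_n}(a_n,b_n)\to\big(\sigma-h^sJ(z)\big)\frac{\Ai'(z)}{\tau J(z)}
-\kappa_1a+\frac{h^s}\tau\Ai'(z)=F_0(a,b).\qedhere
\]
\end{proof}

\section{Dispersion relation and T-S waves}

It remains to solve $F_\delta=0$. In this section, constants depend only on $\sigma$
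and $m$, and $A_0$ is large in terms of $\sigma,m,\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $A=a_r$ and $b_*(a)=\kappa_1a+\kappa_2e^{\ii\pi/4}a^{-1}$, and consider the
compact set
\[
K=\big\{(a,b):\ A_0\le A\le B_0,\ |a_i|\le\gamma A,\ |b-b_*(a)|\le A^{-1}\big\}.
\]
Since $\gamma\le\frac14<\tan\frac\pi{12}$, we can fix $L$ so that $K\subset\mathbb H$.

\smallskip\noindent{\bf Step 1. The limiting relation.}
On $K$ we have $b=\kappa_1a(1+\cO(A^{-2}))$, and so
\[
\tau=\sigma^{\frac13}e^{\frac{\ii\pi}6}a^{\frac13},\qquad
z=\sigma^{-\frac23}\kappa_1e^{-\frac{5\ii\pi}6}a^{\frac43}\big(1+\cO(A^{-2})\big).
\]
Thus $|z|\sim A^{4/3}$ and
$|\arg z+\frac{5\pi}6|\le\frac\pi9+\cO(A^{-2})\le\frac\pi8$. Moreover,
\[
\sigma\tau^{-1}z^{-\frac12}=\kappa_2e^{\frac{\ii\pi}4}a^{-1}+\cO(A^{-3}),\qquad
|\tau|^{-1}|z|^{-2}\sim A^{-3}.
\]
By Lemma \ref{lem:airy}, $J(z)\ne0$ on $K$ and
\[
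F_0=-\frac\sigma\tau\big(z+z^{-\frac12}+\cO(|z|^{-2})\big)-\kappa_1a
=b-b_*(a)+\cO(A^{-3}).
\]

\smallskip\noindent{\bf Step 2. The wave speed.}
By Proposition \ref{prop:limit}, we can choose $\nu_0$ so that, for $\nu\le\nu_0$, the
function $F_\delta$ is holomorphic near $K$ and $|F_\delta-F_0|\le B_0^{-3}$ on $K$.
Then
\begin{equation}\label{eq:rouche}
|F_\delta(a,b)-(b-b_*(a))|\le C_0A^{-3}\quad\text{on }K,
\end{equation}
with $C_0=C_0(\sigma,m)$. We may assume that $A_0^2>C_0$. By Rouch\'e's theorem,
$F_\delta(a,\cdot)$ has exactly one zero $b(a)$ in the disc $|b-b_*(a)|\le A^{-1}$. The
graph of $b(\cdot)$ is the compact set $K\cap\{F_\delta=0\}$, so $b(\cdot)$ is
continuous. By \eqref{eq:rouche},
\begin{equation}\label{eq:b}
b(a)=\kappa_1a+\kappa_2e^{\frac{\ii\pi}4}a^{-1}+\cO(A^{-3}).
\end{equation}
We set $c(\alpha)=\delta\,b(\alpha/\delta)$. As noted at the start of section 5, this
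gives the required solution $(\rho,u,v)$, and \eqref{eq:b} is \eqref{eq:expansion}.
The argument of $e^{\ii\pi/4}a^{-1}$ lies in $(\frac\pi6,\frac\pi3)$. Hence the real
and imaginary parts of $b(a)-\kappa_1a$ are both positive and comparable to $A^{-1}$.
This proves \eqref{eq:crci}, and the case $\alpha_i=0$ is \eqref{eq:temporal}.

\smallskip\noindent{\bf Step 3. The spatial mode.}
Fix $A\in(A_0,B_0)$ and let $a=A+\ii a_i$. By \eqref{eq:b},
\[
\operatorname{Im}\big(a\,b(a)\big)=2\kappa_1Aa_i+\frac{\kappa_2}{\sqrt2}+\cO(A^{-2}).
\]
This continuous function of $a_i$ is positive at $0$ and negative at $-\gamma A$. It
therefore vanishes at some $a_i^0\in(-\gamma A,0)$, and the same formula gives
\[
a_i^0=-\frac{\kappa_2}{2\sqrt2\,\kappa_1A}+\cO(A^{-3}).
\]
Then $\alpha^0=\delta(A+\ii a_i^0)$ belongs to $\mathbb G$ and satisfies
\eqref{eq:spatial}.
\end{proof}

\appendix

\section{The Airy function}

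The functions $\Ai$ and $\Bi$ form a basis of solutions of $f''(z)=zf(z)$. We use the
following classical formulas \cite[\S9.7(ii)]{NIST}. Fix $\epsilon>0$. As
$|z|\to\infty$, uniformly in $|\arg z|\le\pi-\epsilon$,
\begin{equation}\label{eq:Ai}
\Ai(z)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\big(1+\cO(|z|^{-\frac32})\big),
\qquad
\frac{\Ai'(z)}{\Ai(z)}=-z^{\frac12}\big(1+\cO(|z|^{-\frac32})\big),
\end{equation}
and, uniformly in $|\arg z|\le\frac\pi3-\epsilon$,
\begin{equation}\label{eq:Bi}
\Bi(z)=\frac{e^{\frac23z^{3/2}}}{\sqrt\pi\,z^{1/4}}\big(1+\cO(|z|^{-\frac32})\big).
\end{equation}
The integral defining $J(z)$ is taken along a horizontal half-line. Thus $J$ is entire
and $J'=-\Ai$. By \eqref{eq:Ai}, $J(z)\to0$ as $|z|\to\infty$ in
$|\arg z|\le\frac\pi3-\epsilon$. The next expansion is also classical, and we include
its short proof.

\begin{lemma}\label{lem:airy}
If $|\arg z+\frac{5\pi}6|\le\frac\pi8$ and $|z|$ is large, then $J(z)\ne0$ and
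\[
-\frac{\Ai'(z)}{J(z)}=z+z^{-\frac12}+\cO(|z|^{-2}).
\]
\end{lemma}

\begin{proof}
Let $N=J+z^{-1}\Ai'+z^{-2}\Ai$. The Airy equation gives $N'=-2z^{-3}\Ai$. In the given
sector, $q=-\frac23\cos(\frac32\arg z)$ is at least $\frac23\cos\frac{7\pi}{16}>0$. We
integrate $N'$ along the segment from $z/|z|$ to $z$ and use \eqref{eq:Ai}:
\[
|N(z)|\le C+C\int_1^{|z|}\xi^{-\frac{13}4}e^{q\xi^{3/2}}\,\mathrm d\xi
\le C|z|^{-\frac{15}4}e^{q|z|^{3/2}}\le C|z|^{-4}|\Ai'(z)|.
\]
For the second inequality, use $\xi^{-13/4}\le C|z|^{-15/4}\xi^{1/2}$ on
$[|z|/2,|z|]$; the rest of the integral is exponentially smaller. By \eqref{eq:Ai}
again,
\[
-\frac{J(z)}{\Ai'(z)}=\frac1z+\frac{\Ai(z)}{z^2\Ai'(z)}+\cO(|z|^{-4})
=\frac1z\big(1-z^{-\frac32}+\cO(|z|^{-3})\big).
\]
Taking reciprocals proves the lemma.
\end{proof}

\end{document}
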